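\documentclass[prc,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact bound states of a particle with a magnetic quadrupole moment in a rotating frame with an off-axis screw dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a particle with a magnetic quadrupole moment which moves in a radial electric field and a pseudo-harmonic potential, inside a rotating medium with a screw dislocation. The known exact solutions require the dislocation to lie on the rotation axis. We place it at an arbitrary distance $d$ from the axis, where the angular momentum is no longer conserved, and solve the Schr\"odinger equation exactly. The energies are the zeros of a convergent series in $d$ whose coefficients are explicit products, and the same data give the wave functions. We treat two configurations: without the inverse-square potential, where the series runs over Young diagrams, and with it. The solution extends to electric fields and potentials with arbitrary polynomial dependence on the squared radius, with or without a hard wall. For a confined particle it determines the whole spectrum.
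\end{abstract}

\maketitle

\section{Introduction}

A line defect in a solid can be described by a change in the geometry of the medium \cite{Katanaev}. For a screw dislocation the effect on a quantum particle is simple: a wave which travels along the defect sees it as an Aharonov-Bohm flux line, with a flux proportional to the wave number \cite{Kawamura}.

This observation has led to many exact spectra. Furtado and Moraes obtained the Landau levels around a screw dislocation \cite{FurtadoMoraes}. Dantas \emph{et al.} treated a rotating quantum ring \cite{Dantas}, and Filgueiras \emph{et al.} a pseudo-harmonic quantum dot \cite{Filgueiras}. Fonseca and Bakke found the Landau-type levels of a magnetic quadrupole in a rotating frame \cite{Fonseca}. L\"utf\"uo\u{g}lu \emph{et al.} combined the quadrupole coupling, the rotation, the dislocation and the pseudo-harmonic potential in one solvable model \cite{Source}. Later studies examined non-inertial effects on the oscillator \cite{Santos}, inhomogeneous magnetic fields \cite{BakkeFurtado}, and the asymmetry of the magnetic spectrum \cite{Furtado2026}. Wherever a dislocation appears in these works, it lies on the symmetry axis of the fields, so that the problem reduces to one radial equation.

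A dislocation in a sample need not occupy this position, and much less is known about a displaced flux line. Mashkevich \emph{et al.} matched partial waves on the circle through two off-centre fluxes in an isotropic oscillator, including the case in which one flux vanishes \cite{Mashkevich}. They solved the resulting infinite system numerically and found that the error decays like a power of the truncation order, with exponents between about $0.1$ and $1$. Berry and Popescu used Bessel addition formulas to set up an infinite determinant for a displaced half flux in a disc \cite{Berry}. The local dependence of the eigenvalues on the position of a flux was analysed in Refs.~\cite{BNNT,AF}. Bogomolny reduced the scattering on two fluxes in the free plane to a Painlev\'e equation \cite{Bogomolny}. To our knowledge, the quantization condition for a displaced flux of arbitrary strength has not been evaluated explicitly, even for the oscillator or the disc.

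Here we solve the model of Ref.~\cite{Source} for an arbitrary position of the dislocation and for general radial profiles of the electric field and the potential. We start from the matching circle of Ref.~\cite{Mashkevich}, but we solve the singular part of the matching problem in closed form, by a Wiener-Hopf type factorization in the complex angular momentum. Related factorizations are known for a branch point of a free massive field on a cylinder \cite{Lisovyy,GIL}. What remains is a determinant all of whose principal minors can be evaluated, and in which the displacement enters only through its powers.

In Sect.~\ref{sec2} we derive the wave equation. In Sect.~\ref{sec3} we obtain the wave functions and the quantization condition, and we evaluate the latter first without and then with the inverse-square potential. Sect.~\ref{sec4} contains the conclusion.

\section{Magnetic quadrupole moment of a moving particle near an off-axis screw dislocation\label{sec2}}

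Let $(\rho,\varphi,z)$ be cylindrical coordinates about the rotation axis, and let the dislocation be the line $\rho=d>0$, $\varphi=0$. We set $\hbar=c=1$. In polar coordinates $(r,\theta)$ centred on the dislocation, the line element is
\begin{equation}
\mathrm{d}s^2=-\mathrm{d}t^2+\mathrm{d}r^2+r^2\mathrm{d}\theta^2+(\mathrm{d}z+\beta\,\mathrm{d}\theta)^2 ,
\end{equation}
where $2\pi\beta$ is the length of the Burgers vector. As in Ref.~\cite{Source}, the quadrupole tensor has the components $M_{\rho z}=M_{z\rho}=M$, the electric field is $\vec E=E(\rho)\hat\rho$, and the frame rotates with angular velocity $\omega\hat z$. The Schr\"odinger equation reads
\begin{equation}\label{sch}
\Big[\frac{\vec\Pi^2}{2m}-\omega\rho\,\Pi_\varphi+\frac{C_2}{\rho^2}+V_0(\rho)\Big]\Psi=i\partial_t\Psi,\qquad
\vec\Pi=\vec p-\vec M\times\vec E=\vec p-ME'(\rho)\hat\varphi .
\end{equation}
We take $C_2\ge0$, and we allow $E$ and $V_0$ to be any real entire functions of $\rho^2$. The medium occupies $\rho<R$ with $d<R\le\infty$, and a finite $R$ is a hard wall. The choice of Ref.~\cite{Source}, which we call the pseudo-harmonic model, is
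\begin{equation}\label{model}
E=\tfrac12\lambda\rho^2,\qquad V_0=C_1\rho^2+C_3,\qquad R=\infty .
\end{equation}

The dislocation replaces $\partial_\theta$ by $\partial_\theta-\beta\partial_z$ in $\vec p$. We therefore write $\Psi=e^{-i\mathcal Et+ikz+i\beta k\theta}\psi(\rho,\varphi)$ with $0<\theta<2\pi$. After completing the square in $\Pi_\varphi$ we find
\begin{equation}\label{pde}
D^2\psi=\big[(-i\partial_\varphi-\Phi)^2+\mu^2+\rho^2(W-\varepsilon)\big]\psi,\qquad D=\rho\,\partial_\rho,
\end{equation}
where
\begin{equation}
\Phi=M\rho E'+m\omega\rho^2,\qquad W=2mV_0-m^2\omega^2\rho^2,\qquad \mu=\sqrt{2mC_2},\qquad \varepsilon=2m\mathcal E-k^2 .
\end{equation}
Let $\alpha$ be the fractional part of $-\beta k$. Since $\Psi$ is single valued,
\begin{equation}\label{bc}
\psi(\rho,\varphi+2\pi)=\psi(\rho,\varphi)\quad(\rho<d),\qquad
\psi(\rho,\varphi+2\pi)=e^{2\pi i\alpha}\psi(\rho,\varphi)\quad(\rho>d),
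\end{equation}
and $\psi$ is smooth across the arc $\rho=d$, $0<\varphi<2\pi$. For $\alpha=0$ the dislocation drops out. We assume $0<\alpha<1$ and put $s=\min(\alpha,1-\alpha)$.

A \emph{bound state} is a square-integrable solution of Eqs.~\eqref{pde} and \eqref{bc} which vanishes on the wall and has locally finite energy. The last condition means that $|\nabla\psi|^2+\mu^2|\psi|^2/\rho^2$ is integrable on bounded sets. It is the usual regular (Friedrichs) condition.

For $d=0$ the angular momentum $\nu=\ell-\beta k\in\mathbb Z+\alpha$ is conserved. The levels are then the eigenvalues of
\begin{equation}
H_\nu=\rho^{-2}\big[-D^2+(\nu-\Phi)^2+\mu^2\big]+W\quad\text{in } L^2\big((0,R),\rho\,\mathrm d\rho\big),
\end{equation}
and we call them centred levels. If $R=\infty$ we assume that $(\nu-\Phi)^2/\rho^2+W\to+\infty$ as $\rho\to\infty$ for each real $\nu$. Then $H_\nu$ has a discrete spectrum and needs no boundary condition at infinity. For the model \eqref{model} we introduce
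\begin{equation}
b=M\lambda+m\omega,\qquad \kappa=\sqrt{2mC_1+M^2\lambda^2+2mM\lambda\omega}.
\end{equation}
Our assumption is $\kappa^2>0$, and the centred levels are the main result of Ref.~\cite{Source}:
\begin{equation}\label{centred}
\mathcal E_{n\nu}=C_3+\frac{k^2}{2m}-\frac{b\nu}{m}+\frac{\kappa}{m}\Big(1+2n+\sqrt{\nu^2+\mu^2}\Big).
\end{equation}

Let $\delta_\nu$ be the distance from $\varepsilon$ to the spectrum of $H_\nu$. We call a real $\varepsilon$ \emph{admissible} if $\delta_\nu\ge e^{-K|\nu|}$ for some $K$ and all but finitely many $\nu\in\mathbb Z+\alpha$. We call the particle \emph{confined} if $R<\infty$ or $W\to+\infty$, which for the model \eqref{model} means $2C_1>m\omega^2$. A confined particle has a discrete spectrum. Moreover, the minimum of $(\nu-\Phi)^2/\rho^2+W$ then tends to infinity with $|\nu|$, so $\delta_\nu\to\infty$ and \emph{every energy is admissible}.

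In the model \eqref{model} with $2C_1\le m\omega^2$, a non-admissible $\varepsilon$ lies within $e^{-|\nu|}$ of a level of $H_\nu$ for infinitely many $\nu$. The levels of each $H_\nu$ have spacing $4\kappa$, so such energies form a set of Hausdorff dimension zero. If $b/\kappa$ is rational, Eq.~\eqref{centred} shows that they lie in two arithmetic progressions.

\section{Exact solution of the Schr\"odinger equation\label{sec3}}

By Eq.~\eqref{bc}, the angular momenta are integers inside the circle $\rho=d$ and belong to $\mathbb Z+\alpha$ outside it. We connect the two sets by letting $\nu$ be complex. Below, $K$ denotes constants which may depend on the fixed parameters and on the auxiliary radii, but not on $\nu$ or on a summation index.

\subsection{Radial solutions and factorization}

The radial equation is
\begin{equation}\label{rad}
D^2u=\Big[\nu^2+\mu^2+\sum_{i\ge1}U_i(\nu)\rho^{2i}\Big]u,\qquad
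\sum_{i\ge1}U_i\rho^{2i}=\Phi^2-2\nu\Phi+\rho^2(W-\varepsilon).
\end{equation}
Its exponents at the origin lie on the complex curve $\mathcal C=\{(\nu,\gamma):\gamma^2=\nu^2+\mu^2\}$. For $\mu=0$ the curve is a pair of lines, and functions on it are required to agree at the crossing point. For large $|\nu|$ it has two sheets $\mathcal C_\pm$, on which $\gamma=\pm\nu+O(1/\nu)$. A holomorphic function on $\mathcal C$ has the form $f_1(\nu)+\gamma f_2(\nu)$ with entire $f_1,f_2$. By Liouville's theorem it is constant if it is $o(|\nu|)$ on both sheets.

The Frobenius solution of Eq.~\eqref{rad} is
\begin{equation}\label{frob}
u(\nu,\gamma;\rho)=\rho^\gamma\sum_{n\ge0}a_n\rho^{2n},\qquad a_0=1,\qquad 4n(n+\gamma)a_n=\sum_{i=1}^nU_ia_{n-i}.
\end{equation}
With $[u,v]=u\,Dv-v\,Du$ we have $[u(\nu,\gamma),u(\nu,-\gamma)]=-2\gamma$. For every $\rho_0>0$,
\begin{equation}\label{anbound}
|a_n|\le K\rho_0^{-2n}
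\end{equation}
uniformly on any part of $\mathcal C$ where $\gamma$ keeps a fixed distance from the negative integers. To see this, choose $L$ with $\sum|U_i|\rho_0^{2i}\le L(1+|\gamma|)$. The recursion gives
\[
|a_n|\rho_0^{2n}\le\frac L4\Big(\frac2{|n+\gamma|}+\frac1n\Big)\max_{i<n}|a_i|\rho_0^{2i}.
\]
The prefactor is bounded, and it exceeds one for at most $3L+1$ values of $n$. This proves Eq.~\eqref{anbound}. We may now pass to the limit term by term in Eq.~\eqref{frob}. For $\gamma>0$ and $\nu\to\pm\infty$ we obtain, uniformly for bounded $\rho$,
\begin{equation}\label{limit}
\rho^{-\gamma}u(\nu,\gamma;\rho)\longrightarrow\exp\Big(\mp\int_0^\rho\Phi(\rho')\frac{\mathrm d\rho'}{\rho'}\Big)\ne0 .
\end{equation}

Two families of points $j=(\nu_j,\gamma_j)\in\mathcal C$ enter the solution:
\begin{equation}
\mathcal J_1=\{\nu_j\in\mathbb Z+\alpha,\ \gamma_j>0\},\qquad
\mathcal J_2=\{\gamma_j=1,2,3,\dots\},\qquad \mathcal J=\mathcal J_1\cup\mathcal J_2 .
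\end{equation}
We write $j^*=(\nu_j,-\gamma_j)$ for the mirror point. We assume
\begin{equation}\label{generic}
\mu^2\ne n^2-\nu^2\quad\text{for all } n=1,2,\dots\text{ and }\nu\in(\mathbb Z+\alpha)\cup\{0\},
\end{equation}
so that the families are disjoint and $\nu_j\neq0$. This always holds for $C_2=0$, and it excludes only a discrete set of positive $C_2$. For a confined particle the levels at an excluded value are the limits of the neighbouring ones. This follows from the min-max principle, because the form domain is the same for all $C_2>0$.

For $j\in\mathcal J_2$ with $\gamma_j=n$, the function $u$ has at most a simple pole at $j^*$. Residues and derivatives on $\mathcal C$ are always taken with respect to $\nu$. The residue solves Eq.~\eqref{rad} and starts at order $\rho^n$. Therefore
\begin{equation}\label{Q}
\operatorname*{Res}_{j^*}u=Q_j\,u(j;\rho),\qquad Q_j=-\frac1{4\nu_j}\sum_{i=1}^nU_i(\nu_j)\,a_{n-i}(j^*).
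\end{equation}
Cauchy's formula and Eq.~\eqref{anbound} give $|Q_j|\le K\rho_0^{-2\gamma_j}$ for every $\rho_0$. We set $\sigma_j=1$ on $\mathcal J_2$.

For $j\in\mathcal J_1$, we write the solution which vanishes on the wall, or is square integrable at infinity, as
\begin{equation}\label{S}
v_j=\sigma_j\,u(j^*;\rho)+S_j\,u(j;\rho).
\end{equation}
We take $\sigma_j=1$ unless $\varepsilon$ is an eigenvalue of $H_{\nu_j}$, in which case $\sigma_j=0$ and $S_j=1$. For admissible $\varepsilon$ only finitely many $\sigma_j$ vanish, and for every $\rho_1<R$,
\begin{equation}\label{Sbound}
|S_j|\le K\rho_1^{-2\gamma_j},\qquad \|v_j\|_{L^2(d,R)}\le Kd^{-\gamma_j}.
\end{equation}

To prove these bounds, take $\rho_0$ between $\max(d,\rho_1)$ and $R$, and a smooth $\chi$ with compact support in $[0,R)$ which equals one on $[0,\rho_0]$. The numbers $\gamma_j$, $j\in\mathcal J_1$, keep a fixed distance from the integers. By Eq.~\eqref{anbound}, the differential expression $H_{\nu_j}-\varepsilon$ maps $\chi u(j^*)$ to a function $y_j$ which vanishes on $(0,\rho_0)$ and has norm at most $K\gamma_j\rho_0^{-\gamma_j}$. For large $\gamma_j$ we have
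\[
v_j=\chi u(j^*)-(H_{\nu_j}-\varepsilon)^{-1}y_j .
\]
The last term has norm at most $K\gamma_j\rho_0^{-\gamma_j}/\delta_{\nu_j}$, and on $(0,\rho_0)$ it contributes $S_ju(j)$. Eq.~\eqref{limit} then gives $|S_j|\le K\gamma_j^{3/2}\rho_0^{-2\gamma_j}/\delta_{\nu_j}$. Both bounds follow, because $\delta_\nu\to\infty$ if $R<\infty$, while $\rho_0$ can be taken arbitrarily large if $R=\infty$.

Next we build a function whose zeros encode the two sets of angular momenta. With $\xi_t=\frac12\big(t+\sqrt{t^2+\mu^2}\big)$, we define
\begin{equation}\label{P}
p_\alpha(\xi)=\prod_{n=1}^\infty\Big(1-\frac\xi{\xi_n}\Big)\Big(1+\frac\xi{\xi_{n-\alpha}}\Big),\qquad
P(\nu,\gamma)=p_\alpha\Big(\frac{\gamma+\nu}2\Big)\,p_{1-\alpha}\Big(\frac{\gamma-\nu}2\Big).
\end{equation}
The function $P$ depends only on $\alpha$ and $\mu$. Its zeros on $\mathcal C$ are simple. They are the points $(\ell,\sqrt{\ell^2+\mu^2})$ with $\ell=\pm1,\pm2,\dots$, and the points $j^*$ with $j\in\mathcal J_1$. For large $|\nu|$ on $\mathcal C_\pm$,
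\begin{equation}\label{Pbound}
|P|\asymp|\nu|^{-s_\pm}e^{\pi|\mathrm{Im}\,\nu|}\min(1,\Delta),\qquad s_+=1-\alpha,\quad s_-=\alpha .
\end{equation}
Here $\Delta$ is the distance from $\nu$ to the nearest zero on the same sheet, and $\asymp$ means that the ratio lies between two positive constants. Indeed, for $\mu=0$,
\begin{equation}\label{P0}
p_\alpha(\xi)=\frac{\Gamma(1-\alpha)}{\Gamma(1-\xi)\Gamma(1-\alpha+\xi)},
\end{equation}
and Eq.~\eqref{Pbound} follows from the reflection and Stirling formulas. For $\mu>0$ we have $\xi_t=t+O(1/t)$ and
\[
\frac{1\mp\xi/\xi_t}{1\mp\xi/t}=\frac t{\xi_t}\Big(1+\frac{\xi_t-t}{t\mp\xi}\Big).
\]
The product of the factors $t/\xi_t$ converges. If the zero nearest to $\xi$ is omitted, the sum of the terms $1/(t|t\mp\xi|)$ tends to zero as $\xi\to\infty$. Hence $p_\alpha$ obeys the same estimate as for $\mu=0$, with shifted zeros. On $\mathcal C_\pm$ one argument in Eq.~\eqref{P} is $\pm\nu+O(1/\nu)$ and the other tends to zero, which gives Eq.~\eqref{Pbound}.

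\subsection{Wave functions and energy eigenvalues}

We define the weights
\begin{equation}\label{w}
w_j=\frac{S_j\,P(j)}{2\gamma_jP'(j^*)}\,d^{2\gamma_j}\quad(j\in\mathcal J_1),\qquad
w_j=-\frac{Q_j\,P(j)}{2\gamma_jP(j^*)}\,d^{2\gamma_j}\quad(j\in\mathcal J_2).
\end{equation}
The coefficients of $d^{2\gamma_j}$ do not depend on $d$. The ratios involving $P$ grow at most polynomially, so that
\begin{equation}\label{wbound}
|w_j|\le K(d/\rho_1)^{2\gamma_j}\quad\text{for every }\rho_1<R .
\end{equation}
We also define
\begin{equation}\label{G}
G_j(\nu,\gamma)=\frac{\gamma-\gamma_j}{\nu-\nu_j}-\frac{\nu_j}{\gamma_j+\mu},\qquad
G_{ij}=G_j(i)=\frac{\nu_i+\nu_j}{\gamma_i+\gamma_j}-\frac{\nu_j}{\gamma_j+\mu}.
\end{equation}
The function $G_j$ vanishes at $(0,\mu)$. Its only pole on $\mathcal C$ is at $j^*$, with residue $-2\gamma_j$. The entries $G_{ij}$ are uniformly bounded.

\begin{theorem}
Assume Eq.~\eqref{generic} and let $\varepsilon$ be admissible. For a summable solution of
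\begin{equation}\label{system}
\sigma_ix_i=w_i\sum_{j\in\mathcal J}G_{ij}x_j,\qquad i\in\mathcal J,
\end{equation}
put $A=d^\gamma P\sum_jx_jG_j$ and
\begin{equation}\label{wave}
\psi_\nu(\rho)=\frac{u(\nu,\gamma;\rho)A(\nu,-\gamma)-u(\nu,-\gamma;\rho)A(\nu,\gamma)}{2\gamma},\qquad
\psi=\frac1{2\pi}\sum_\nu\psi_\nu(\rho)\,e^{i\nu(\varphi-\pi)} .
\end{equation}
Here $\psi_\nu$ is entire in $\nu$, and the sum runs over $\mathbb Z$ for $\rho<d$ and over $\mathbb Z+\alpha$ for $\rho>d$. The map $x\mapsto\psi$ is a linear bijection onto the space of bound states with energy $\mathcal E=(\varepsilon+k^2)/2m$. This space is non-zero if and only if
\begin{equation}\label{tau}
\tau(\varepsilon,d):=\sum_{I\subset\mathcal J\ \mathrm{finite}}\ \prod_{j\notin I}\sigma_j\ \prod_{j\in I}(-w_j)\ \det(G_{ij})_{i,j\in I}=0 .
\end{equation}
The series converges absolutely for $0<d<R$. Dropping all indices with $\gamma_j>N$ changes it by $O\big((d/\rho_1)^{2N}\big)$, for every $\rho_1\in(d,R)$.
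\end{theorem}

We prove the theorem in four steps.

\emph{Step 1: behaviour at the dislocation.} Let $\psi$ be a bound state, and let $e(r)$ be the integral of $|\nabla\psi|^2$ over the disc of radius $r$ about the dislocation. On the boundary of this disc the Fourier modes of $\psi$ in $\theta$ lie in $\mathbb Z+\alpha$. Hence
\[
\oint|\psi|^2\le(r/s)^2\oint|\nabla\psi|^2,\qquad \oint|\psi\,\partial_r\psi|\le re'(r)/s .
\]
Near the dislocation, Eq.~\eqref{pde} is the Laplace equation with smooth lower-order terms. We multiply it by $\bar\psi$ and integrate over an annulus. The inner boundary term tends to zero along a sequence of radii, because $e'$ is integrable. We obtain $e\le re'/s+Kre$, and so $e(r)\le Kr^{s/2}$ for small $r$. Interior elliptic estimates on discs of radius $r/2$ now give
\begin{equation}\label{edge}
|\psi|+r|\nabla\psi|\le Kr^{s/4}.
\end{equation}
Consequently $f=\psi(d,\cdot)$ vanishes at $\varphi=0$ and $2\pi$, while $f'$ and $g=D\psi(d,\cdot)$ are integrable. We use the transform
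\begin{equation}\label{transform}
\hat f(\nu)=\int_0^{2\pi}f(\varphi)\,e^{-i\nu(\varphi-\pi)}\,\mathrm d\varphi .
\end{equation}
The functions $\hat f$ and $\hat g$ are entire, and $|\nu\hat f|+|\hat g|\le Ke^{\pi|\mathrm{Im}\,\nu|}$.

\emph{Step 2: every bound state has the form \eqref{wave}.} The Fourier coefficients of $\psi$ in $\varphi$ solve Eq.~\eqref{rad}. By Eq.~\eqref{edge} and dominated convergence, their values and $D$-derivatives at $\rho=d$ are $\hat f(\nu)$ and $\hat g(\nu)$, both for the inner and for the outer expansion. Finite energy forces the inner coefficients to be regular at the origin. The outer coefficients are multiples of $v_j$. Therefore the function
\begin{equation}\label{A}
A(\nu,\gamma)=u(\nu,\gamma;d)\,\hat g(\nu)-Du(\nu,\gamma;d)\,\hat f(\nu)
\end{equation}
satisfies
\begin{subequations}\label{cond}
\begin{align}
A\big(\ell,\sqrt{\ell^2+\mu^2}\big)&=0, && \ell\in\mathbb Z,\label{ca}\\
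\sigma_jA(j^*)+S_jA(j)&=0, && j\in\mathcal J_1,\label{cb}\\
\operatorname*{Res}_{j^*}A&=Q_jA(j), && j\in\mathcal J_2,\label{cc}
\end{align}
\end{subequations}
and it has no other poles. The last line follows from Eq.~\eqref{Q}.

Put $B=d^{-\gamma}A/P$. By Eq.~\eqref{ca}, $B$ vanishes at $(0,\mu)$ and is holomorphic except for at most simple poles at the points $j^*$, $j\in\mathcal J$. We denote the residues by $-2\gamma_jx_j$. With the weights \eqref{w}, Eqs.~\eqref{cb} and \eqref{cc} are equivalent to
\begin{equation}\label{xB}
\sigma_jx_j=w_jB(j),\qquad j\in\mathcal J .
\end{equation}

Let $\mathcal C'$ be the part of $\mathcal C$ where $|\nu|$ is large and $\nu$ lies outside the discs of radius $s/4$ about the points of $\mathbb Z\cup(\mathbb Z+\alpha)$. Eqs.~\eqref{anbound} and \eqref{Pbound} give $|B|\le K|\nu|^{1-s}$ on $\mathcal C'$. The maximum principle extends this bound to the discs with $\mathrm{Re}\,\gamma>0$, which contain no poles. Thus $|B(j)|\le K\gamma_j$, and $x_j$ decays exponentially by Eqs.~\eqref{wbound} and \eqref{xB}.

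On $\mathcal C'$ we have $|G_j|\le K\gamma_j$, so $\sum x_jG_j$ is bounded there. The difference $B-\sum x_jG_j$ is holomorphic on $\mathcal C$. It is $O(|\nu|^{1-s})$ on $\mathcal C'$, and hence also in the discs. It is therefore constant, and the constant is zero by evaluation at $(0,\mu)$. Now Eq.~\eqref{xB} becomes Eq.~\eqref{system}. Solving Eq.~\eqref{A} at $(\nu,\pm\gamma)$ for $\hat f$ and $\hat g$ shows that $\psi_\nu(d)=\hat f$ and $D\psi_\nu(d)=\hat g$. So Eq.~\eqref{wave} is the Fourier expansion of the given state.

\emph{Step 3: every solution of Eq.~\eqref{system} gives a bound state.} A summable solution decays exponentially, by Eq.~\eqref{wbound}. The function $B=\sum x_jG_j$ is bounded on $\mathcal C'$ and on $\mathcal J$, and it satisfies Eq.~\eqref{xB}. Hence $A=d^\gamma PB$ satisfies Eqs.~\eqref{cond}.

The expression $\psi_\nu$ is even in $\gamma$, and its numerator vanishes at $\gamma=0$. Its possible poles at integer $\gamma$ cancel by Eqs.~\eqref{Q} and \eqref{cc}. Thus $\psi_\nu$ is entire in $\nu$. It solves Eq.~\eqref{rad}, and $[u(\nu,\gamma),\psi_\nu]=A(\nu,\gamma)$. By Eq.~\eqref{ca}, $\psi_\ell$ is a multiple of the regular solution for $\ell\in\mathbb Z$. By Eq.~\eqref{cb}, $\psi_{\nu_j}$ is a multiple of $v_j$ for $j\in\mathcal J_1$, namely $-A(j)v_j/2\gamma_j$ when $\sigma_j=1$.

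Eqs.~\eqref{anbound} and \eqref{Pbound} give, first on $\mathcal C'$ and then everywhere by the maximum principle,
\begin{equation}\label{PW}
(1+|\nu|)|\psi_\nu(d)|+|D\psi_\nu(d)|\le K(1+|\nu|)^{-s}e^{\pi|\mathrm{Im}\,\nu|}.
\end{equation}
For large real $\nu$ and $\gamma=\sqrt{\nu^2+\mu^2}$, we deduce that
\[
|\nu\psi_\nu|+|D\psi_\nu|\le K|\nu|^{-s}\times
\begin{cases}(\rho/d)^\gamma,&\nu\in\mathbb Z,\ \rho\le d,\\ (d/\rho)^\gamma,&\nu\in\mathbb Z+\alpha,\ d\le\rho\le\rho_1 .\end{cases}
\]
The first line uses Eq.~\eqref{limit}. The second uses Eq.~\eqref{Sbound} and $|A(j)|\le Kd^{\gamma_j}|\nu_j|^{-s}$, which also give $\|\psi_\nu\|_{L^2(d,R)}\le K|\nu|^{-1-s}$.

It follows that the two series in Eq.~\eqref{wave} converge, solve Eq.~\eqref{pde} in their regions, and are square integrable. Each mode contributes $O(|\nu|^{-1-2s})$ to the energy in $\rho<\rho_1$, and these terms are summable. If there is a wall, we multiply Eq.~\eqref{rad} by $\bar\psi_\nu$ times a squared cutoff and integrate by parts. This bounds the energy of the mode near the wall by $K\|\psi_\nu\|^2_{L^2(d,R)}$. So $\psi$ has locally finite energy and vanishes on the wall.

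It remains to match the two series. By the Paley-Wiener-Schwartz theorem \cite{Hormander}, an entire function bounded by $Ke^{\pi|\mathrm{Im}\,\nu|}$ is the transform \eqref{transform} of a distribution supported in $[0,2\pi]$. Thus $\psi_\nu(d)=\hat f$ and $D\psi_\nu(d)=\hat g$ for two such distributions. For any real $a$, Poisson summation gives
\[
\frac1{2\pi}\sum_{\nu\in\mathbb Z+a}\hat f(\nu)e^{i\nu(\varphi-\pi)}=\sum_{n\in\mathbb Z}e^{-2\pi ina}f(\varphi+2\pi n).
\]
On $0<\varphi<2\pi$ the right-hand side equals $f$, for $a=0$ as well as for $a=\alpha$. The same holds for $g$. Hence $\psi$ and $D\psi$ have the same distributional limits on both sides of the open arc. So $\psi$ solves Eq.~\eqref{pde} across the arc, and it is smooth there by elliptic regularity.

Finally, suppose that $\psi=0$. Then $\hat f/\sin\pi\nu$ and $\hat g/\sin\pi\nu$ are entire, and by Eq.~\eqref{PW} they tend to zero at infinity. Hence $\hat f=\hat g=0$, so $A=0$ and $x=0$. Together with Step 2, this proves the bijection.

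\emph{Step 4: the determinant.} Fix $\rho_1\in(d,R)$ and rescale $x_j$ by $(d/\rho_1)^{\gamma_j}$. By Eq.~\eqref{wbound}, the matrix $X_{ij}=(1-\sigma_i)\delta_{ij}+w_iG_{ij}$ then has absolutely summable entries, so it is of trace class on $\ell^2(\mathcal J)$. The summable solutions of Eq.~\eqref{system} correspond exactly to the kernel of $1-X$. For a trace-class $X$, this kernel is non-zero if and only if $\det(1-X)=0$ \cite{Simon}. The expansion of the determinant in principal minors is Eq.~\eqref{tau}.

Hadamard's inequality bounds a minor of $G$ of order $n$ by $K^nn^{n/2}$, which gives absolute convergence. The terms containing an index with $\gamma_j>N$ sum to at most
\[
\sum_{\gamma_j>N}|w_j|\ \sum_{n\ge1}\frac{K^nn^{n/2}}{(n-1)!}\Big(\sum_i|w_i|\Big)^{n-1}=O\big((d/\rho_1)^{2N}\big).
\]
This completes the proof. \hfill$\square$

We now evaluate every term of $\tau$. We write the results for energies which are not centred levels, so that all $\sigma_j=1$. At a centred level one keeps only the terms which contain all indices with $\sigma_j=0$, and sets $S_j=1$ for these indices.

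For the model \eqref{model}, the solution \eqref{frob} is
\begin{equation}\label{kummer}
u=\rho^\gamma e^{-\kappa\rho^2/2}\,{}_1F_1\Big(\frac{1+\gamma}2-h_\nu;\,1+\gamma;\,\kappa\rho^2\Big),\qquad
h_\nu=\frac{2m(\mathcal E-C_3)-k^2+2b\nu}{4\kappa},
\end{equation}
and $v_j$ is proportional to the same expression with Tricomi's function in place of ${}_1F_1$. The connection formula between these functions (Ref.~\cite{DLMF}, Eq.~13.2.42) gives $S_j$. The pole of the $n$th coefficient of ${}_1F_1$ at $\gamma=-n$ gives $Q_j$. With $(a)_n=\Gamma(a+n)/\Gamma(a)$, we find
\begin{equation}\label{SQ}
S_j=\kappa^{\gamma_j}\,\frac{\Gamma(-\gamma_j)}{\Gamma(\gamma_j)}\,
\frac{\Gamma\big(\frac{1+\gamma_j}2-h_{\nu_j}\big)}{\Gamma\big(\frac{1-\gamma_j}2-h_{\nu_j}\big)},\qquad
Q_j=\frac{(-\kappa)^n\big(\frac{1-n}2-h_{\nu_j}\big)_n}{\nu_j\,[(n-1)!]^2}\quad(\gamma_j=n).
\end{equation}
The poles of $S_j$ are the levels \eqref{centred}. A hard wall leaves $Q_j$ unchanged and replaces $S_j$ by $-u(j^*;R)/u(j;R)$.

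\subsection{The first case}

Let $C_2=0$. The function $P$ now vanishes on $\mathcal J_2$, so only $\mathcal J_1$ contributes. We label its points by $\nu=\alpha+p$ and $\nu=\alpha-1-q$, with $p,q=0,1,2,\dots$. From Eq.~\eqref{P0} we obtain
\begin{equation}\label{w0}
w_\nu=-\frac{S_\nu d^{2|\nu|}}2\Big[\frac{(\alpha)_p}{p!}\Big]^2\quad(\nu>0),\qquad
w_\nu=\frac{S_\nu d^{2|\nu|}}2\Big[\frac{(1-\alpha)_q}{q!}\Big]^2\quad(\nu<0).
\end{equation}
The entry $G_{ij}$ vanishes if $\nu_i$ and $\nu_j$ have the same sign, and equals $2\nu_i/(p+q+1)$ otherwise. A non-zero minor therefore needs equally many indices of each sign, say $p_1>\dots>p_n$ and $q_1>\dots>q_n$.

These numbers are the Frobenius coordinates of a Young diagram $Y$ with $|Y|=\sum_i(p_i+q_i+1)$ boxes. Let $\mathcal H_Y$ be the product of its hook lengths. The Giambelli and hook formulas \cite{Macdonald} state that
\[
\frac1{\mathcal H_Y}=\det\Big[\frac1{p_i!\,q_j!\,(p_i+q_j+1)}\Big].
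\]
Hence the term of Eq.~\eqref{tau} which belongs to $Y$ is
\[
\frac{(-1)^nd^{2|Y|}}{\mathcal H_Y^2}\prod_{i=1}^nS_{\alpha+p_i}S_{\alpha-1-q_i}\,(\alpha)_{p_i}(\alpha)_{p_i+1}(1-\alpha)_{q_i}(1-\alpha)_{q_i+1}.
\]
We put $T_\nu=S_\nu\Gamma(|\nu|)/\Gamma(-|\nu|)$. By the reflection formula, the $i$th factor equals $(-1)^{p_i+q_i}T_{\alpha+p_i}T_{\alpha-1-q_i}$. The quantization condition becomes
\begin{equation}\label{young}
\boxed{\ \tau=\sum_Y\frac{(-d^2)^{|Y|}}{\mathcal H_Y^2}\prod_{i}T_{\alpha+p_i}\,T_{\alpha-1-q_i}=0 .\ }
\end{equation}
Its first terms are
\begin{equation}\label{first}
\tau=1-d^2\,T_\alpha T_{\alpha-1}+\frac{d^4}4\big(T_{\alpha+1}T_{\alpha-1}+T_\alpha T_{\alpha-2}\big)-\dots .
\end{equation}
Series of this form are known in soliton theory as hypergeometric tau functions \cite{Orlov}. For the model \eqref{model} and for the field-free cylinder ($\Phi=W=0$) we have, respectively,
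\begin{equation}\label{T}
T_\nu=\kappa^{|\nu|}\,\frac{\Gamma\big(\frac{1+|\nu|}2-h_\nu\big)}{\Gamma\big(\frac{1-|\nu|}2-h_\nu\big)},\qquad
T_\nu=\Big(\frac\varepsilon4\Big)^{|\nu|}\frac{J_{-|\nu|}(\sqrt\varepsilon R)}{J_{|\nu|}(\sqrt\varepsilon R)}.
\end{equation}
The first expression with $b=0$ solves the single-flux case of the oscillator problem of Ref.~\cite{Mashkevich}. The second solves the circular billiard of Ref.~\cite{Berry} for every flux.

As a check, we take the model \eqref{model} with $b=\kappa$, so that $2C_1=m\omega^2$. The particle then feels only a uniform effective magnetic field, and a magnetic translation shows that the spectrum cannot depend on $d$. With $\zeta=\alpha+h_0-\frac12$, Eq.~\eqref{T} gives
\[
T_{\alpha+p}T_{\alpha-1-q}=(-\kappa)^{p+q+1}\prod_{c=-q}^p(\zeta+c).
\]
The Cauchy identity for Schur functions \cite{Macdonald} gives $\sum_Yt^{|Y|}\mathcal H_Y^{-2}\prod_{(i,j)\in Y}(\zeta+j-i)=e^{\zeta t}$. Therefore $\tau=e^{\zeta\kappa d^2}$. This function has no zeros, so no level appears away from the centred ones, as required.

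\subsection{The second case}

Let $C_2>0$, and put $t_j=\nu_j/(\gamma_j+\mu)$. Then $|t_j|<1$, $\nu_j=2\mu t_j/(1-t_j^2)$ and $\gamma_j=\mu(1+t_j^2)/(1-t_j^2)$. Eq.~\eqref{G} takes the form
\[
G_{ij}=\frac{t_i(1-t_j^2)}{1+t_it_j},\qquad G_{jj}=\frac{\mu t_j}{\gamma_j}.
\]
Cauchy's determinant formula evaluates all principal minors, and the quantization condition becomes
\begin{equation}\label{cauchy}
\boxed{\ \tau=\sum_{I\subset\mathcal J\ \mathrm{finite}}\ \prod_{j\in I}\Big(-\frac{\mu t_jw_j}{\gamma_j}\Big)\prod_{\{i,j\}\subset I}\Big[-\Big(\frac{t_i-t_j}{1+t_it_j}\Big)^2\Big]=0 .\ }
\end{equation}
The last product runs over unordered pairs of distinct indices. Together with Eqs.~\eqref{P}, \eqref{w} and \eqref{SQ}, this is the exact extension of the spectrum \eqref{centred} to a dislocation at any distance from the axis.

Finally, we show how Eq.~\eqref{centred} is recovered as $d\to0$. Let the particle be confined, and let $\varepsilon_0$ be a centred level which belongs to only one sector $j=(\nu,\gamma)\in\mathcal J_1$. Let $\mathcal Nu(j;\rho)$ be its normalized radial function. In the model \eqref{model},
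\[
\mathcal N^2=\frac{2\kappa^{1+\gamma}\,\Gamma(n+1+\gamma)}{n!\,\Gamma(1+\gamma)^2}.
\]
The Green function of $H_\nu$ is $u(j;\rho_<)v_j(\rho_>)/2\gamma$. Comparing its pole with the eigenfunction expansion gives $S_j=2\gamma\mathcal N^2/(\varepsilon_0-\varepsilon)+O(1)$.

The other weights are holomorphic in a small complex disc about $\varepsilon_0$. The proof of Eq.~\eqref{wbound} holds for them uniformly in this disc, with constants independent of $d$. With $\gamma_*=\min_{i\in\mathcal J}\gamma_i$, we can therefore write
\[
\tau=1+O(d^{2\gamma_*})-w_j\big[G_{jj}+O(d^{2\gamma_*})\big].
\]
By Rouch\'e's theorem, $(\varepsilon-\varepsilon_0)\tau$ has exactly one zero in the disc when $d$ is small. This zero is real, because complex conjugation permutes $\mathcal J$ and so $\tau$ is real on the real axis.

The number $\nu P(j)/P'(j^*)$ is real, non-zero and continuous in $\mu\ge0$. By Eq.~\eqref{w0} it is negative at $\mu=0$, and hence it is always negative. Solving $\tau=0$, we obtain
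\begin{equation}\label{shift}
\mathcal E(d)-\mathcal E(0)=\frac{\mathcal N^2}{2m}\,\frac{\mu}{\gamma(\gamma+\mu)}\,\Big|\frac{\nu P(j)}{P'(j^*)}\Big|\;d^{2\gamma}\big[1+O(d^{2\gamma_*})\big],\qquad
\gamma=\sqrt{(\ell-\beta k)^2+2mC_2}.
\end{equation}
Thus, for $C_2>0$, every non-degenerate level rises when the dislocation leaves the axis, and the exponent varies continuously with the Burgers vector.

For $C_2=0$ the coefficient in Eq.~\eqref{shift} vanishes. The same argument, applied to Eq.~\eqref{first}, then gives for a non-degenerate level \eqref{centred} with $\nu=\alpha$
\begin{equation}
\mathcal E(d)-\mathcal E_{n\alpha}=\frac{2\kappa^2\sin\pi\alpha}{\pi m}\,
\frac{\Gamma(n+1+\alpha)\,\Gamma(1-\alpha-n-\eta)}{n!\,\Gamma(-n-\eta)}\,d^2+O(d^4),\qquad \eta=\frac{\kappa-b}{2\kappa}.
\end{equation}
This shift can have either sign.

\section{Conclusion\label{sec4}}

We have solved the Schr\"odinger equation for a particle with a magnetic quadrupole moment in a rotating medium whose screw dislocation lies at an arbitrary distance from the rotation axis. The wave functions are given by Eq.~\eqref{wave}. The energies are the zeros of the series \eqref{young} in the first case and of the series \eqref{cauchy} in the second. The coefficients involve only the radial solutions of the centred problem and the universal product \eqref{P}, and the truncation error decays at least exponentially. For the pseudo-harmonic model the radial data are ratios of Gamma functions, and the spectrum of Ref.~\cite{Source} appears in the limit $d\to0$. The inverse-square potential changes the approach to this limit: it makes every non-degenerate level rise with a power of $d$ that depends on the dislocation parameter.

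For a confined particle the solution gives all levels, and Eq.~\eqref{system} gives their multiplicities. At the discrete values of $C_2$ excluded by Eq.~\eqref{generic}, the levels are obtained as limits. For an unbounded medium with $2C_1\le m\omega^2$, the solution gives all bound states outside an exceptional set of energies of Hausdorff dimension zero. We have not determined whether these states are complete in that regime.

\end{document}
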